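# Cocomparability tolerance graphs are bounded: a proof of the Golumbic–Monma–Trotter conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a tolerance graph has a bounded tolerance representation if and only if its complement is transitively orientable. This settles a 1984 conjecture of Golumbic, Monma and Trotter. The proof is elementary, and it converts any tolerance representation of a cocomparability graph into a bounded one in polynomial time.

## 1. Introduction

All graphs and orders are finite. A *tolerance representation* of a graph $G$ assigns to each vertex $v$ a closed interval $I_v$ and a tolerance $t_v>0$ so that, for distinct $v,w$,
$$vw\in E(G)\iff |I_v\cap I_w|\ge \min\{t_v,t_w\}.$$
A vertex is *bounded* if $t_v\le |I_v|$, and *unbounded* otherwise. A graph with such a representation is a *tolerance graph*. It is a *bounded tolerance graph* if it has a representation in which every vertex is bounded. These classes were introduced by Golumbic and Monma [9] and are the subject of the monograph [11].

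A *cocomparability graph* is the incomparability graph of a partial order. Every bounded tolerance graph is a cocomparability graph. Golumbic, Monma and Trotter [10] conjectured that, among tolerance graphs, the converse holds (see also [11, Question 3.1]).

**Previous results.**

- Andreae, Hennig and Parra [1] proved the conjecture for complements of trees, and Parra [14] proved it for complements of bipartite graphs.
- Felsner [5] proved the weaker conclusion that every cocomparability tolerance graph is a trapezoid graph.
- Mertzios and Zaks [13] obtained the strongest partial results. They proved the conjecture for graphs having a representation with exactly one unbounded vertex. They also proved it for graphs with no three independent vertices whose neighbourhoods are strictly nested, and hence for complements of triangle-free graphs.

In September 2026, Basit, Suter and Zhang [2, Section 6] recorded the conjecture as open, and posed its restriction to interval-sandwich graphs as a separate conjecture.

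We prove the conjecture in full.

**Theorem 1.** *A graph is a bounded tolerance graph if and only if it is both a tolerance graph and a cocomparability graph. Given a rational tolerance representation of a cocomparability graph, a bounded tolerance representation can be computed in polynomial time.*

**Method.** Fix an order $P$ whose incomparability graph is $G$, and delete all unbounded vertices. We retain only one property of their neighbourhoods, which we call being *closed* (Section 2). This property is weak enough to survive a rearrangement of the bounded vertices into the order prescribed by $P$ (Section 3). It is also strong enough to let us reinsert all the deleted vertices, simultaneously, as bounded vertices (Section 4).

Our coordinates are those of the parallelogram representation of bounded tolerance graphs [3]. The cones below are close to the shadows of Giannopoulou and Mertzios [7]. Shrinking a module inside a representation is a standard device; compare [4, 13]. Proposition 5 strengthens the theorem of Bogart, Isaak, Laison and Trenk [4] that being a bounded tolerance order depends only on the comparability graph. We also use a lemma of Gallai [6], whose proof we include.

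## 2. Models and closed sets

For $p,q\in\mathbb R^2$, write $p<q$ if $p_1<q_1$ and $p_2<q_2$. Write $p\le q$ if both weak inequalities hold. The *height* of $p$ is $h(p)=p_2-p_1$. Put $\mathbf 1=(1,1)$.

A *model* on a set $X$ assigns to each $v\in X$ two points $a(v)\le b(v)$ of the same height, denoted $h(v)$. Thus $v$ is a segment of slope one, possibly a single point. The *order of the model* is the strict partial order
$$x\prec y\iff b(x)<a(y).$$
This is the left-to-right order of parallelograms with sides $[a_1(v),b_1(v)]$ and $[a_2(v),b_2(v)]$ on two parallel lines.

The *cone* of a point $p$ is
$$C(p)=\{v\in X:\ b_1(v)\ge p_1,\quad a_2(v)\le p_2,\quad h(v)\le h(p)\}.$$
It consists of the segments meeting the closed quadrant south-east of $p$. Directly from the definition,
$$p_1\le q_1\ \text{ and }\ q_2\le p_2\quad\Longrightarrow\quad C(q)\subseteq C(p).\tag{1}$$

For $x\prec w$, define the point
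$$g(x,w)=\bigl(b_1(x),\,a_2(w)\bigr).$$

**Definition.** A set $N\subseteq X$ is *closed* in a model if $C(g(x,w))\subseteq N$ whenever $x,w\in N$ and $x\prec w$.

**Lemma 2.**

(a) *The incomparability graph of the order of a model is a bounded tolerance graph.*

(b) *In a tolerance representation of $G$, let $X$ be the set of bounded vertices and $U$ the set of unbounded vertices. Then $U$ is independent. There is a model on $X$ whose order has incomparability graph $G[X]$ and in which $N_G(u)$ is closed for every $u\in U$.*

*Proof.* For a bounded vertex with $I_v=[L_v,R_v]$, put
$$a(v)=(L_v,\,L_v+t_v),\qquad b(v)=(R_v-t_v,\,R_v).$$
This defines a model with $h(v)=t_v$. Two bounded vertices $x,y$ are adjacent exactly when both $R_x-L_y$ and $R_y-L_x$ are at least $\min\{t_x,t_y\}$. Moreover,
$$R_x-L_y<\min\{t_x,t_y\}\iff b(x)<a(y).$$
So adjacency is incomparability.

Conversely, any model can be translated so that all heights are positive. It then arises in this way from $I_v=[a_1(v),b_2(v)]$ and $t_v=h(v)$. This proves (a).

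If $u$ is unbounded, then $|I_u\cap I_v|<t_u$. Hence $u$ is adjacent to $v$ exactly when $|I_u\cap I_v|\ge t_v$. This holds exactly when $v$ is bounded and
$$R_v-L_u\ge t_v,\qquad R_u-L_v\ge t_v,\qquad R_u-L_u\ge t_v.$$
Thus $U$ is independent and $N_G(u)=C(p)$ for $p=(L_u,R_u)$. If $x\prec w$ lie in $C(p)$, then $C(g(x,w))\subseteq C(p)$ by (1). So $N_G(u)$ is closed. ∎

**Symmetries.** Translating a model, or scaling it by a positive factor, preserves its order and its closed sets. Let $\sigma(p)=(-p_2,-p_1)$. The *reflection* of a model replaces $a(v),b(v)$ by $\sigma(b(v)),\sigma(a(v))$. It preserves heights and reverses the order. The reflected pair $w,x$ has point $\sigma(g(x,w))$, whose cone in the reflected model is the original $C(g(x,w))$. Hence reflection also preserves closed sets. Throughout, "symmetric" refers to reflection together with reversal of all orders.

A set $N$ is *convex* in an order if it contains every element lying between two of its elements.

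**Lemma 3.** *Let $x\prec w$ and $g=g(x,w)$.*

(a) *Suppose $h(v)\le h(g)$. If $b_1(v)<g_1$, then $v\prec w$. If $a_2(v)>g_2$, then $x\prec v$. In particular, if $v$ is incomparable with both $x$ and $w$, then $v\in C(g)$.*

(b) *If $x\prec v$ and $a_2(v)\le g_2$, then $v\in C(g)$. The same holds if $v\prec w$ and $b_1(v)\ge g_1$.*

(c) *Closed sets are convex in the order of the model.*

*Proof.* (a) If $b_1(v)<g_1$, then $b_1(v)<a_1(w)$ and
$$b_2(v)=b_1(v)+h(v)<g_1+h(g)=a_2(w).$$
The second assertion is symmetric, and the third follows from the first two.

(b) We have $b_1(v)\ge a_1(v)>g_1$ and $h(v)=a_2(v)-a_1(v)<h(g)$. The second assertion is symmetric.

(c) If $x\prec v\prec w$, then $v\in C(g)$ by (b). ∎

## 3. Changing the order while preserving closed sets

**Lemma 4 (Gallai).** *Colour the edges of a complete graph on at least two vertices with three colours, so that no triangle receives all three. Then the spanning subgraph formed by one of the colours is disconnected.*

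*Proof.* We use induction, the case of two vertices being clear. Suppose that all three colour graphs are connected, and delete a vertex $v$. By induction one of them, say that of colour 1, becomes disconnected. Consider its components. Since no triangle has three colours, all edges between any two given components have the same colour, 2 or 3.

The vertex $v$ has an edge of colour 1 to every component. It also has an edge of colour 2 to some component $K$. The triangles through $v$ show that $K$ is joined to every other component in colour 2. Likewise, some component is joined to every other component in colour 3. These two statements are incompatible. ∎

**Proposition 5.** *Let $\mathcal R$ be a model on $X$, and let $P$ be an order on $X$ with the same comparable pairs as the order of $\mathcal R$. Let $\mathcal F$ be a family of sets that are closed in $\mathcal R$ and convex in $P$. Then $P$ has a model in which every member of $\mathcal F$ is closed.*

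*Proof.* We use induction on $|X|$, and may assume $|X|\ge2$. We modify the model in stages, always preserving the comparable pairs and the closedness of the members of $\mathcal F$. Write $\prec$ for the order of the current model. By Lemma 3(c), members of $\mathcal F$ are convex in both $\prec$ and $P$.

Call a comparable pair *positive* if the two orders agree on it, and *negative* otherwise. Colour each pair of elements as positive, negative or incomparable. No triangle has all three colours. Indeed, if $z$ is comparable with two incomparable elements, then in each order it is below both or above both.

### Step 1. Making the graph of negative pairs disconnected

If this graph is already disconnected, do nothing. If the graph of positive pairs is disconnected, reflect the model. By Lemma 4, the remaining case is that the incomparability graph is disconnected. Each of the two orders then arranges the components of that graph linearly.

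Say that $N\in\mathcal F$ *ends in* a component $K$ if $N$ meets both $K$ and $X\setminus K$, but $K\not\subseteq N$. By convexity, in each order the set $N\setminus K$ then lies entirely on one side of $K$. Call $N$ *straight at $K$* if this side is the same in the two orders, and *twisted at $K$* otherwise.

We claim that no component $K$ has both a straight set and a twisted set. Suppose that $N,N'$ are of different types at $K$, and choose $z\in N\setminus K$ and $z'\in N'\setminus K$. In one order, $z$ and $z'$ are on opposite sides of $K$, so they are comparable. In the other order they are on the same side, so one of them, say $z'$, lies between the other and $K$. Convexity gives $z'\in N$. Thus $N$ has elements on both sides of $K$ in the first order, a contradiction.

For each component $K$, let $\mathcal R^K$ be the reflection of the whole model $\mathcal R$ if some set is twisted at $K$, and let $\mathcal R^K=\mathcal R$ otherwise. Members of $\mathcal F$ are closed in $\mathcal R^K$. By the claim:

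> (∗) If $N$ ends in $K$, then $N\setminus K$ lies on the same side of $K$ in $\mathcal R^K$ as in $P$.

Form a new model from translates of the restrictions $\mathcal R^K|_K$. Place them in the order prescribed by $P$, with every point of an earlier component less than every point of a later one. The comparable pairs are unchanged, and no negative pair joins different components.

To check closedness, let $N\in\mathcal F$. In the new model, take $x\prec w$ in $N$ and $v\in C(g(x,w))$. The component of $v$ is neither before that of $x$ nor after that of $w$. There are three possibilities.

- If $x,w$ lie in one component $K$, then so does $v$. Closedness in $\mathcal R^K$ gives $v\in N$.
- If the component of $v$ lies strictly between those of $x$ and $w$, then convexity in $P$ gives $v\in N$.
- Otherwise, by symmetry, $v$ and $w$ lie in a component $K$ not containing $x$. We may assume $K\not\subseteq N$, so that $N$ ends in $K$. By (∗), $x$ precedes $K$ in $\mathcal R^K$. The inequality $a_2(v)\le a_2(w)$ also holds in $\mathcal R^K$. Lemma 3(b) and closedness in $\mathcal R^K$ give $v\in N$.

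This completes Step 1.

### Step 2. Correcting one negative component

Let $M$ be a component of the graph of negative pairs, with $|M|\ge2$. By Step 1, $M\ne X$. We need two facts.

**(A)** *Each $z\notin M$ is below all of $M$ in both orders, above all of $M$ in both orders, or incomparable with all of $M$.*

No pair joining $z$ to $M$ is negative. Suppose that $z$ is below $m\in M$ and that $mm'$ is negative. In one of the orders $m'$ is above $m$, and hence above $z$. It is therefore above $z$ in both. Connectivity of $M$ and symmetry give (A).

**(B)** *If $N\in\mathcal F$ meets $M$ and contains some $z\notin M$ comparable with $M$, then $M\subseteq N$.*

If $m\in N\cap M$ and $mm'$ is negative, then $m'$ lies between $z$ and $m$ in one of the orders. So $m'\in N$, and connectivity gives (B).

Among all pairs $x_0\prec w_0$ in $M$, choose one that **minimises** $h(g(x_0,w_0))$. Consider the nonempty open rectangle
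$$\Omega=\{p:\ b(x_0)<p<a(w_0)\}.$$
The sets $N\cap M$, for $N\in\mathcal F$, are closed in the restricted model and convex in $P|_M$. By induction, $P|_M$ has a model in which they are all closed. Scale and translate that model into $\Omega$, and use it to replace the segments of $M$.

Write $a',b',C'$ for the resulting model on $X$. The symbols $a,b,C,g,\prec$ and the heights of elements still refer to the model before this replacement.

Relations between $M$ and an element $z\notin M$ are unchanged. If $z$ is below $M$, then $b(z)<a(x_0)\le b(x_0)$, so $z$ remains below $M$. The case of $z$ above $M$ is symmetric. Conversely, for $m\in M$, the inequality $b(z)<a'(m)$ implies $z\prec w_0$, and $b'(m)<a(z)$ implies $x_0\prec z$. So elements incomparable with $M$ remain incomparable with it.

Now fix $N\in\mathcal F$. Let $x,w\in N$, with $x$ preceding $w$ in the new model. Put $p=(b'_1(x),a'_2(w))$ and take $v\in C'(p)$. We must show that $v\in N$.

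*Case 1: $x,w\in M$.* If $v\in M$, the conclusion follows from the choice of the model of $P|_M$. Suppose $v\notin M$. Since $p\in\Omega$, we have $b_1(v)>b_1(x_0)$ and $a_2(v)<a_2(w_0)$. Thus $v$ is neither below nor above $M$, and by (A) it is incomparable with $M$.

In the old model $x$ and $w$ are comparable. Let $g$ be whichever of $g(x,w)$ and $g(w,x)$ is defined. By the choice of $x_0,w_0$,
$$h(v)\le h(p)<h(g(x_0,w_0))\le h(g).$$
Lemma 3(a) gives $v\in C(g)\subseteq N$.

*Case 2: exactly one of $x,w$ lies in $M$.* By symmetry assume $w\in M$. By (B), $M\subseteq N$, so we may assume $v\notin M$. We have $p_1=b_1(x)$ and $p_2<a_2(w_0)$. Hence (1) gives $v\in C(g(x,w_0))\subseteq N$.

*Case 3: $x,w\notin M$.* Here $p=g(x,w)$, so $C(p)\subseteq N$. We may therefore assume $v\in M$, and we show that $M\subseteq N$. The new segment of $v$ lies in $\Omega$ and $v\in C'(p)$, so
$$b_1(x)<a_1(w_0),\qquad b_2(x_0)<a_2(w).\tag{2}$$
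In particular, $x$ is not above $M$ and $w$ is not below $M$.

If $x$ is below $M$, then (2) and Lemma 3(b) give $x_0\in C(p)\subseteq N$. So $M\subseteq N$ by (B). The case of $w$ above $M$ is symmetric.

It remains to treat the case where both $x$ and $w$ are incomparable with $M$. Take any $m\prec m'$ in $M$. Since $x\not\prec m'$ and $m\not\prec w$, there are $i,j\in\{1,2\}$ with
$$a_i(m')\le b_i(x),\qquad a_j(w)\le b_j(m).$$
Consequently
$$b_i(m)<a_i(m')\le b_i(x)<a_i(w),\qquad b_j(x)<a_j(w)\le b_j(m)<a_j(m').$$
These chains force $i\ne j$. Comparing the points $b(m)$ and $a(m')$ with $p=(b_1(x),a_2(w))$, we obtain:

- if $(i,j)=(2,1)$, then $h(m)$ and $h(m')$ are both less than $h(p)$;
- if $(i,j)=(1,2)$, then $h(m)$ and $h(m')$ are both greater than $h(p)$.

For the pair $x_0\prec w_0$, inequality (2) excludes $i=1$, so the first alternative holds. Since $M$ is connected by comparable pairs, every element of $M$ has height less than $h(p)$. Lemma 3(a) now gives $M\subseteq C(p)\subseteq N$.

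Thus every member of $\mathcal F$ remains closed. The replacement makes all comparable pairs inside $M$ positive and changes no other pair. Applying it to each nontrivial negative component in turn yields the required model of $P$. ∎

## 4. Inserting a chain

**Proposition 6.** *Let $P$ be an order on a disjoint union $X\cup U$, where $U$ is a chain. Suppose that $P|_X$ has a model in which, for each $u\in U$, the set of elements incomparable with $u$ is closed. Then $P$ has a model.*

*Proof.* Write $\prec$ for $P$, and let $U=\{u_1\prec\dots\prec u_k\}$. For each $i$, partition $X$ into
$$D_i=\{z\in X:z\prec u_i\},\qquad E_i=\{y\in X:u_i\prec y\},\qquad N_i=X\setminus(D_i\cup E_i).$$
The sets $D_i$ increase with $i$, and the sets $E_i$ decrease. Every element of $D_i$ precedes every element of $E_i$. No element of $E_i$ precedes an element of $N_i$, and no element of $N_i$ precedes an element of $D_i$.

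First replace every $a(v),b(v)$ by $a(v)-\delta\mathbf 1,\ b(v)+\delta\mathbf 1$. For sufficiently small $\delta>0$ the order is unchanged. No cone $C(g(x,w))$ gains an element, because non-membership is witnessed by a strict inequality. So the sets $N_i$ remain closed, and we now also have
$$b(z)\le a(y)\quad\Longrightarrow\quad z\prec y\qquad(y,z\in X).\tag{3}$$

### Step 1. Shortening the segments

We construct a model of $P|_X$ in which, whenever $x\prec w$ lie in $N_i$,
$$a_2(w)<a_2(y)\ \text{ for all }y\in E_i,\qquad b_1(z)<b_1(x)\ \text{ for all }z\in D_i.\tag{4}$$

For $y,z\in X$, put
$$
\begin{aligned}
A(y)&=\{y\}\cup\bigcup_{i:\,y\in E_i}\{w\in N_i: w\text{ is not minimal in }N_i\},\\
B(z)&=\{z\}\cup\bigcup_{j:\,z\in D_j}\{x\in N_j: x\text{ is not maximal in }N_j\}.
\end{aligned}
$$
Let $a^*(y)$ and $b^*(z)$ be the points of heights $h(y)$ and $h(z)$, respectively, with
$$a_2^*(y)=\max_{w\in A(y)}a_2(w),\qquad b_1^*(z)=\min_{x\in B(z)}b_1(x).$$
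Thus $a^*(y)\ge a(y)$ and $b^*(z)\le b(z)$.

**Claim 1.** *Let $x\prec w$ lie in $N_i$.*

- *If $y\in E_i$ and $a_2^*(y)=a_2(w)$, then $a_1^*(y)<b_1(x)$. In particular, $a^*(y)\le a(w)$.*
- *If $z\in D_i$ and $b_1^*(z)=b_1(x)$, then $b_2^*(z)>a_2(w)$. In particular, $b^*(z)\ge b(x)$.*

By symmetry it suffices to prove the first statement. Put $g=g(x,w)$. We have $a_2(y)\le g_2$, and $y\notin C(g)$ because $N_i$ is closed. If $h(y)\le h(g)$, it follows that $b_1(y)<g_1$. Lemma 3(a) then gives $y\prec w$, which is impossible for $y\in E_i$ and $w\in N_i$. Hence $h(y)>h(g)$, and
$$a_1^*(y)=g_2-h(y)<g_1=b_1(x)<a_1(w).$$

**Claim 2.** *For all $y,z\in X$, possibly equal, $b^*(z)\le a^*(y)$ implies $z\prec y$.*

If $a^*(y)\neq a(y)$, choose $i$ and a non-minimal $w\in N_i$ with $y\in E_i$ and $a_2^*(y)=a_2(w)$. If $b^*(z)\ne b(z)$, choose $j$ and a non-maximal $x\in N_j$ with $z\in D_j$ and $b_1^*(z)=b_1(x)$. There are four cases.

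- *Neither point moved.* Apply (3).
- *Only $a(y)$ moved.* By Claim 1, $b(z)\le a^*(y)\le a(w)$. So $z\prec w$ by (3), and hence $z\notin E_i$. If $z\in N_i$, then Claim 1 for the pair $z\prec w$ gives $a_1^*(y)<b_1(z)$, a contradiction. Therefore $z\in D_i$, and $z\prec y$.
- *Only $b(z)$ moved.* This is symmetric.
- *Both points moved.* If $j\le i$, then $z\prec u_j\preceq u_i\prec y$. Suppose $i<j$. By Claim 1,
$$b(x)\le b^*(z)\le a^*(y)\le a(w).$$
So $x\prec w$ by (3), and hence $x\notin E_i$. Also $x\notin D_i$, since $D_i\subseteq D_j$ and $x\in N_j$. Thus $x\in N_i$. Claim 1 gives $a_1^*(y)<b_1(x)=b_1^*(z)$, a contradiction.

This proves Claim 2.

Next let $x\prec w$ lie in $N_i$, and let $y\in E_i$. If $w\in E_j$, then $j<i$, and so $y\in E_j$. Together with $w\in A(y)$, this gives $A(w)\subseteq A(y)$. Hence $a_2^*(w)\le a_2^*(y)$. Symmetrically, $b_1^*(z)\le b_1^*(x)$ for $z\in D_i$.

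To make these inequalities strict, take as the new endpoints of $v$
$$a^*(v)+\varepsilon\,|\{i:v\in E_i\}|\,\mathbf 1,\qquad b^*(v)-\varepsilon\,|\{i:v\in D_i\}|\,\mathbf 1.$$
An element of $E_i$ lies in at least $i$ of the sets $E_j$, whereas an element of $N_i$ lies in fewer than $i$. With the symmetric observation, this gives (4) for every $\varepsilon>0$.

For sufficiently small $\varepsilon$, Claim 2 still holds for the new endpoints, since failure of its hypothesis is witnessed by a strict inequality. Its case $y=z$ shows that the two endpoints of each segment, which have equal heights, are still in the correct order. So we have a model. Claim 2 shows that no relation has been created. None has been lost, because the segments were only shortened.

From now on $a,b$ denote this model of $P|_X$, which satisfies (4).

### Step 2. Placing the chain

Choose $T$ larger than the absolute value of every coordinate, and put
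$$d_i=\max\bigl(\{-T\}\cup\{b_1(z):z\in D_i\}\bigr),\qquad e_i=\min\bigl(\{T\}\cup\{a_2(y):y\in E_i\}\bigr).$$
Both sequences are non-decreasing. Represent $u_i$ by the single point
$$a(u_i)=b(u_i)=c(i)=\bigl(d_i+i\eta,\ e_i-(k+1-i)\eta\bigr),$$
where $\eta>0$ is small. Then $c(1)<\dots<c(k)$.

Since $D_i$ precedes $E_i$, we have $b_2(z)<e_i$ for $z\in D_i$, and $d_i<a_1(y)$ for $y\in E_i$. So, for small $\eta$, we have $b(z)<c(i)$ for all $z\in D_i$ and $c(i)<a(y)$ for all $y\in E_i$. Thus
$$x\prec w\quad\Longrightarrow\quad b(x)<a(w)\qquad(x,w\in X\cup U).\tag{5}$$

If $x\prec w$ lie in $N_i$, then (4) gives $a_2(w)<e_i$ and $d_i<b_1(x)$. For small $\eta$ it follows that
$$a_2(w)<c_2(i),\qquad c_1(i)<b_1(x).\tag{6}$$

The only remaining defect is that $u_i$ may be comparable, in the model, with some elements of $N_i$.

### Step 3. Lengthening segments to remove the extra relations

We make all the following changes simultaneously. Denote the resulting endpoints by $\hat a,\hat b$.

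Suppose that $w\in N_i$ and $c(i)<a(w)$ for some $i$, and take the least such $i$. By (6), $w$ is minimal in $N_i$. Its predecessors therefore lie in $D_i\cup\{u_1,\dots,u_{i-1}\}$, so
$$\text{every predecessor of $w$ in $P$ precedes }u_i.\tag{7}$$
Move $a(w)$ in direction $-\mathbf 1$ until it first shares a coordinate with $c(i)$. Then $c(i)\le\hat a(w)$, but $c(i)<\hat a(w)$ fails. In fact, $c(l)<\hat a(w)$ fails for every $l$ with $w\in N_l$. For $l\ge i$ this follows from $c(l)\ge c(i)$, and for $l<i$ it follows from the choice of $i$.

Symmetrically, suppose that $x\in N_j$ and $b(x)<c(j)$ for some $j$, and take the greatest such $j$. Then
$$\text{every successor of $x$ in $P$ succeeds }u_j.\tag{8}$$
Move $b(x)$ in direction $\mathbf 1$ until it first shares a coordinate with $c(j)$. Then $\hat b(x)\le c(j)$, and $\hat b(x)<c(l)$ fails for every $l$ with $x\in N_l$.

All other endpoints stay fixed. Each $u_l$ is now incomparable with all of $N_l$. Incomparable pairs in $X$ remain incomparable, because segments were only lengthened.

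Finally, let $x\prec w$ in $P$. If $b(x)$ was moved using the index $j$, put $x^\circ=u_j$; otherwise put $x^\circ=x$. By (8), $x^\circ\prec w$. If $a(w)$ was moved using the index $i$, put $w^\circ=u_i$; otherwise put $w^\circ=w$. By (7), $x^\circ\prec w^\circ$. Hence (5) gives
$$\hat b(x)\le b(x^\circ)<a(w^\circ)\le\hat a(w).$$
So $\hat a,\hat b$ form a model of $P$. ∎

## 5. Proof of Theorem 1

A bounded tolerance graph is a tolerance graph by definition, and it is a cocomparability graph by Lemma 2(b).

Conversely, let $G$ be a tolerance graph that is the incomparability graph of an order $P$. Take a tolerance representation with bounded vertices $X$ and unbounded vertices $U$. By Lemma 2(b), $U$ is a chain of $P$. The same lemma gives a model on $X$, with the same comparable pairs as $P|_X$, in which $N_G(u)$ is closed for every $u\in U$.

Each $N_G(u)$ is convex in $P$. Indeed, let $x<_Pv<_Pw$ with $x,w$ incomparable with $u$. Then $v\le_Pu$ would give $x<_Pu$, and $u\le_Pv$ would give $u<_Pw$.

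Proposition 5 therefore gives a model of $P|_X$ in which all the sets $N_G(u)$, $u\in U$, are closed. Proposition 6 gives a model of $P$. By Lemma 2(a), $G$ is a bounded tolerance graph.

**Running time.** Let $n=|V(G)|$. An order $P$ can be found in polynomial time by transitively orienting the complement of $G$ [8]. The recursive calls in Proposition 5 are made on distinct sets, any two of which are nested or disjoint, so there are $O(n)$ calls. Each call, and the construction in Proposition 6, uses polynomially many arithmetic operations. It remains to bound the bit lengths.

Scale the initial model so that its coordinates are integers in $[-S,S]$, with $S\ge1$. In Step 2 of Proposition 5, the model on $M$ differs from the restriction of the initial model only by a translation and possibly a reflection. The two have the same closed sets, so every recursive call can be made on a restriction of the initial model.

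Within a call, Step 1 can be performed with integer coordinates of absolute value at most $4nS$, and Step 2 stays within this range. Each rectangle $\Omega$ has integer corners and so contains an open unit square. It suffices to scale the recursively obtained model by $1/(10nS)$ and move its origin to the centre of that square. The recursion has depth at most $n$, so all denominators divide $2(10nS)^n$.

In Proposition 6, take $T$ to be the least admissible positive integer. Each of $\delta,\varepsilon,\eta$ can be taken to be $1/(4nD)$, where $D$ is a common denominator of the coordinates at that stage. All numbers therefore have polynomial bit length. ∎

## 6. Consequences

The order $P$ in Section 5 was arbitrary. So every order whose incomparability graph is a tolerance graph is a parallelogram order.

Bounded tolerance graphs are exactly the parallelogram graphs [3]. Parallelogram graphs are trapezoid graphs, and trapezoid graphs are cocomparability graphs. Theorem 1 thus gives the following strengthening of Felsner's theorem.

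**Corollary 7.** *For a tolerance graph, the properties of being a bounded tolerance graph, a parallelogram graph, a trapezoid graph and a cocomparability graph are equivalent.*

Recognising tolerance graphs and recognising bounded tolerance graphs are both NP-complete [12]. Nevertheless, the two classes are easy to tell apart.

**Corollary 8.** *Given a graph promised to be a tolerance graph, with no representation supplied, one can decide in polynomial time whether it is a bounded tolerance graph. The minimal tolerance graphs that are not bounded are exactly the tolerance graphs whose complements are minimal non-comparability graphs.*

*Proof.* For the first statement, test whether the complement is transitively orientable. The second follows from Theorem 1, since all the classes involved are hereditary. ∎

The minimal non-comparability graphs were listed by Gallai [6]. Corollary 8 therefore characterises bounded tolerance graphs within tolerance graphs by forbidden induced subgraphs.

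Basit, Suter and Zhang [2] proved that every interval-sandwich graph is a cocomparability graph. Their conjecture follows.

**Corollary 9.** *Every interval-sandwich graph that is a tolerance graph is a bounded tolerance graph.*

**Remark.** Cocomparability graphs have no asteroidal triple, but that weaker condition does not suffice in Theorem 1. Consider the following representation.

| vertex | $x_0$ | $x_1$ | $x_2$ | $x_3$ | $x_4$ | $x_5$ | $y$ |
|---|---|---|---|---|---|---|---|
| interval | $[0,11]$ | $[2,9]$ | $[1,8]$ | $[3,9]$ | $[2,6]$ | $[5,7]$ | $[4,10]$ |
| tolerance | 11 | 12 | 7 | 6 | 4 | 2 | 6 |

The complement of the represented graph $G$ is the path $x_0x_1\cdots x_5$ together with the edges $yx_1,\dots,yx_4$. In a transitive orientation of this complement we may assume $x_0\to x_1$. Alternation along the path forces $x_4\to x_5$. The arc $x_0\to x_1$ also forces $y\to x_1$, and hence $y\to x_4$. Transitivity would then require the missing edge $yx_5$. So $G$ is not a cocomparability graph, and hence is not a bounded tolerance graph.

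On the other hand, every independent triple of $G$ contains $y$ and some $x_j$ with $j\in\{2,3\}$. For these $j$, the vertex $y$ is isolated in $G-N_G[x_j]$. So $G$ has no asteroidal triple.
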